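\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Thurston maps with two free critical points]{Thurston maps with two free critical points: Levy cycles and matings in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a Thurston map of any degree has at most two non-fixed critical points, counted with multiplicity, then each of its irreducible obstructions contains a Levy cycle. The cubic case is a theorem of Sharland. We also show that, apart from topological polynomials, no other list of fixed critical local degrees forces this conclusion. As an application, we determine exactly when two postcritically finite polynomials of degree $d\ge3$, each with a fixed critical point of local degree $d-1$, are mateable. For $d=3$ this proves Sharland's conjecture that $\alpha$-symmetry is necessary for the mating to be obstructed.
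\end{abstract}
\maketitle

\section{Introduction}

Thurston's theorem decides whether a postcritically finite branched covering of the sphere comes from a rational map, but to apply it one has to rule out infinitely many multicurves. The task is much easier for families in which every obstruction contains a Levy cycle. For matings in particular, Levy cycles can be read off from external rays.

This property holds for topological polynomials, by the theorem of Berstein and Levy (see \cite{BFH}), and for bicritical maps, by work of Rees, Shishikura and Tan \cite{Tan92}. It fails for a cubic mating found by Shishikura and Tan \cite{ST}. Tan \cite{Tan97} recovered it for cubic maps with three fixed critical points, and Sharland \cite{Sh1} for cubic maps with two. In arbitrary degree, Hlushchanka and Prochorov \cite{HP} showed that an obstructed map has a Levy cycle if \emph{all} its critical points are fixed. Park \cite{Park} reached the same conclusion under hypotheses of another kind, for instance for matings in which one polynomial has core entropy zero.

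Here we extend Sharland's theorem to every degree, allowing two critical points with arbitrary finite orbits. We then construct examples which show that the range obtained is the largest possible.

A theorem on Levy cycles is only the first half of a mating criterion, since one still has to decide when the rays close up into loops. In degree two this happens exactly for conjugate limbs of the Mandelbrot set \cite{Tan92}. For cubic polynomials with a fixed critical point, Sharland \cite{Sh2} gave a sufficient condition called $\alpha$-symmetry, conjectured that it is necessary, and proved this for a subclass. We prove necessity in general, together with the corresponding statement in each higher degree.

\subsection{Thurston's theorem}

A \emph{Thurston map} is an orientation-preserving branched covering $F\colon\Sigma\to\Sigma$ of a $2$-sphere, of degree $d\geq2$, whose postcritical set $P_F$ is finite. A critical point of local degree $m$ has \emph{multiplicity} $m-1$, and the multiplicities add up to $2d-2$. We call a critical point \emph{simple} if $m=2$, and \emph{free} if it is not fixed.

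A simple closed curve in $\Sigma\setminus P_F$ is \emph{essential} if there are at least two points of $P_F$ on each side of it. A \emph{multicurve} $\Gamma$ is a non-empty set of disjoint essential curves, no two homotopic in $\Sigma\setminus P_F$. It is \emph{stable} if every essential component of $F^{-1}(\Gamma)$ is homotopic to a member of $\Gamma$.

We record the action of $F$ by a directed graph with vertex set $\Gamma$. For each component of $F^{-1}(\delta)$ homotopic to $\gamma$, draw an \emph{arrow} $\gamma\to\delta$, labelled by the degree of $F$ on that component. The Thurston matrix has as its $(\gamma,\delta)$ entry the sum of the reciprocals of the labels of the arrows $\gamma\to\delta$. Its spectral radius is denoted $\lambda(\Gamma)$.

\begin{defn}
A multicurve with $\lambda(\Gamma)\ge1$ is a \emph{Thurston obstruction} if it is stable, and an \emph{irreducible obstruction} if its directed graph is strongly connected. A multicurve is a \emph{Levy cycle} if its curves are the vertices of a directed cycle with all labels equal to $1$.
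\end{defn}

\begin{thm}[Thurston; see \cite{DH}]
A Thurston map with hyperbolic orbifold is equivalent to a rational map precisely when it has no Thurston obstruction.
\end{thm}

Putting the matrix in block triangular form shows that every Thurston obstruction contains an irreducible obstruction.

\subsection{Background on branched coverings}

We use three consequences of the Riemann--Hurwitz formula.

\begin{lem}\label{l:RH}\mbox{}
\begin{enumerate}
\item[(a)] A branched covering of spheres of degree $n\ge2$ has at least two critical values.
\item[(b)] If a point $y$ has at least two preimages under such a covering, then there are at least two critical values different from $y$.
\item[(c)] If a connected planar surface with $b$ boundary curves is a degree $n$ branched cover of a disk, then the multiplicities of its critical points add up to $n+b-2$.
\end{enumerate}
\end{lem}

\begin{proof}
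A fibre with $r$ points carries multiplicity $n-r\le n-1$, and for spheres the total is $2n-2$. This gives (a) and (b). In (c) the total is $n-(2-b)$.
\end{proof}

\subsection{Statement of the main theorems}

\begin{mthm}\label{m1}
Let $F$ be a Thurston map of any degree. Suppose that $F$ has either at most one free critical point, or exactly two, both simple. Then every irreducible obstruction for $F$ contains a Levy cycle.
\end{mthm}

For $d=3$ this contains the main theorem of \cite{Sh1}. The next result shows that it is optimal.

\begin{mthm}\label{m2}
Let $d\ge2$, $k\geq 0$ and $2\le m_1,\dots,m_k\le d$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every Thurston map of degree $d$ which has $k$ distinct fixed critical points of local degrees $m_1,\dots,m_k$ (and possibly others), every Thurston obstruction contains a Levy cycle.
\item[(ii)] Either some $m_i$ equals $d$, or $\sum_i(m_i-1)\ge 2d-4$.
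\end{enumerate}
Moreover, in every degree $d\ge3$ there is a Thurston map with hyperbolic orbifold and exactly three free critical points, all simple, which has a Thurston obstruction but no Levy cycle at all.
\end{mthm}

The appendix shows that the word ``simple'' cannot be dropped from Main Theorem~\ref{m1} either.

For $d\geq 3$, let $\mathcal P_d$ be the set of monic postcritically finite polynomials $f$ of degree $d$ with a marked fixed critical point $c_f\in\C$ of local degree $d-1$. Let $U_f$ be the immediate basin of $c_f$, and let $\Theta_f\subset\R/\Z$ be the set of angles of the external rays landing on $\partial U_f$. We call $f$ and $g$ \emph{mateable} if their topological mating is conjugate to a rational map of the Riemann sphere.

\begin{mthm}\label{m3}
Two polynomials $f,g\in\mathcal P_d$ fail to be mateable if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $\Theta_f=-\Theta_g$.
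\item[(ii)] $d=3$, and for some $q\geq1$ there are orbits of period $q$ in $\partial U_f$ and in $\partial U_g$ which are joined, in the formal mating, by $2q$ rays forming a Jordan curve.
\end{enumerate}
\end{mthm}

Condition (i) plays the role of the conjugate limb condition. Thus for $d\geq4$ the criterion has the same form as for quadratic polynomials, and the additional obstructions found in \cite{Sh1,Sh2} occur only in degree three. Corollary~\ref{c:alpha} restates the cubic case in terms of $\alpha$-periodic cycles.

\section{Proof of Main Theorem \ref{m1}}

Throughout this section $\Gamma$ is an irreducible obstruction for a Thurston map $F$. In particular, at least one arrow starts at each curve of $\Gamma$.

\begin{lem}\label{l:cycle}
If exactly one arrow starts at each curve of $\Gamma$, then $\Gamma$ is a Levy cycle.
\end{lem}

\begin{proof}
By strong connectivity the graph is a single cycle. If its labels are $k_1,\dots,k_n$, then $1\le\lambda(\Gamma)^n=1/(k_1\cdots k_n)$, so each label is $1$.
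\end{proof}

We work with the trees dual to multicurves, a tool developed by Shishikura and by Pilgrim (see \cite{Pil}). The vertices of the tree $T$ are the components of $\Sigma\setminus\Gamma$, and its edges are the curves of $\Gamma$. Its leaves are the disk components. Define $T'$ in the same way from \emph{all} the components of $F^{-1}(\Gamma)$, including inessential and parallel ones. Then $F$ induces a map $\phi\colon T'\to T$ taking edges to edges. An edge of $T'$ is \emph{ramified} if $F$ has degree at least $2$ on it.

Let $x$ be a vertex of $T'$. Collapsing each boundary curve of $x$ and of $\phi(x)$ to a point turns $F|_x$ into a branched covering of spheres $F_x$. The critical points of $F_x$ are the critical points of $F$ in $x$, together with the ramified edges at $x$.

Call a path in $T'$ \emph{straight} if consecutive edges have different images. Since $T$ is a tree, $\phi$ is injective on a straight path. Call a vertex of $T'$ an \emph{anchor} if it contains a fixed critical point.

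\begin{lem}\label{l:extend}
Every oriented ramified edge is the first edge of a straight path of ramified edges whose last vertex contains a critical point of $F$.
\end{lem}

\begin{proof}
Suppose the ramified edge $e$ ends at a vertex $x$ containing no critical point of $F$. By Lemma~\ref{l:RH}(a), $F_x$ has a critical value other than $\phi(e)$. So there is a ramified edge $e'$ at $x$ with $\phi(e')\neq\phi(e)$, and we continue along $e'$. The process stops because $T'$ is a finite tree.
\end{proof}

The argument now splits in two. We name the cases after their cubic counterparts in \cite{Sh1}.

\subsection{Newton-like case}

\begin{prop}\label{p:newton}
If a straight path joins two distinct anchors, then $\Gamma$ is a Levy cycle.
\end{prop}

\begin{proof}
Let $c_1,c_2\in P_F$ be fixed critical points in the two anchors, and let the path have $n\geq 1$ edges. These edges are exactly the components of $F^{-1}(\Gamma)$ which separate $c_1$ from $c_2$. The path maps injectively onto the path in $T$ between the vertices containing $F(c_1)=c_1$ and $F(c_2)=c_2$. So the set $S$ of curves of $\Gamma$ separating $c_1$ from $c_2$ also has $n$ elements.

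An arrow starting in $S$ comes from a component of $F^{-1}(\Gamma)$ which separates $c_1$ from $c_2$. Hence there are at most $n$ such arrows, and all of them end in $S$. Strong connectivity gives $S=\Gamma$, and exactly one arrow starts at each curve. Apply Lemma~\ref{l:cycle}.
\end{proof}

\subsection{Quadratic-like case}

Let $\mathcal D$ be the set of disk components of $\Sigma\setminus\Gamma$ which contain no fixed critical point. The following proposition is what allows us to treat all degrees at once.

\begin{prop}\label{p:disk}
Suppose $F$ has at most two distinct free critical points and no straight path joins two distinct anchors. Then $\mathcal D\ne\emptyset$.
\end{prop}

\begin{proof}
If there is at most one anchor, then all fixed critical points lie in one vertex of $T$. Since $T$ has at least two leaves, we are done.

Otherwise, let $x\neq y$ be anchors. The path from $x$ to $y$ is not straight. Let $m=m(x,y)$ be the first vertex on it at which the incoming edge $e_1$ and the outgoing edge $e_2$ have the same image $e$. By Lemma~\ref{l:RH}(b), $F_m$ has two critical values different from $e$. Choose a critical point of $F_m$ over each. Each of these is either a critical point of $F$ in $m$, or a ramified edge, which we extend away from $m$ by Lemma~\ref{l:extend}.

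We obtain two distinct critical points $a,b$ of $F$, and straight paths, possibly of length zero, from $m$ to the vertices containing them. The two paths meet only at $m$, and neither begins with an edge mapping to $e$. Each of them therefore prolongs the path from $x$ to $m$ to a straight path of positive length. By hypothesis such a path cannot end at an anchor. So $a$ and $b$ are the two free critical points of $F$.

Let $I$ be the path in $T'$ between the vertices containing the two free critical points. It does not depend on $x$ or $y$. We have shown that $I$ contains $m$, but contains neither $e_1$ nor $e_2$. Thus $m(x,y)$ is the vertex of $I$ nearest to $x$, and is also the vertex of $I$ nearest to $y$. It follows that $m(y,x)=m(x,y)$, so the path from $y$ to $m$ is straight too. It also follows that, for fixed $x$, the vertex $m$ and the edge $e=\phi(e_1)$ do not depend on $y$.

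Hence the path from $m$ to any anchor is straight, and its first edge maps to $e$. So $e$ separates $\phi(m)$ from every fixed critical point. The side of $e$ containing $\phi(m)$ contains a leaf of $T$, and this leaf belongs to $\mathcal D$.
\end{proof}

The next lemma is a version of the innermost disk argument of Berstein and Levy; compare \cite{BFH,Tan92}.

\begin{lem}\label{l:inner}
Suppose that $\mathcal D\neq\emptyset$ and that, for each $D\in\mathcal D$, all components of $F^{-1}(D)$ are disks. Then $\Gamma$ is a Levy cycle.
\end{lem}

\begin{proof}
Let $S=\{\partial D: D\in\mathcal D\}$. An arrow $\gamma\to\partial D$ comes from the boundary of a disk component $D'$ of $F^{-1}(D)$. This disk is a vertex of $T'$ and contains no fixed critical point. Let $B$ be the side of $\gamma$ with $B\cap P_F=D'\cap P_F$.

Any curve $\delta\in\Gamma$ inside $B$ would separate two points of $B\cap P_F$. A component of $F^{-1}(\Gamma)$ homotopic to $\delta$ would then separate two points of $D'$, which is impossible. So $B\in\mathcal D$ and $\gamma\in S$. By strong connectivity, $S=\Gamma$.

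Suppose two arrows start at $\gamma$. The two corresponding disks $D'$ are disjoint, so they contain complementary parts of $P_F$. By the above, both sides of $\gamma$ belong to $\mathcal D$. Then $\Gamma=\{\gamma\}$ and every vertex of $T'$ is a disk, so $T'$ has only one edge. This contradicts the existence of two arrows. Now apply Lemma~\ref{l:cycle}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Main Theorem \ref{m1}]
We may assume that $\Gamma$ is not itself a Levy cycle. By Proposition~\ref{p:newton}, no straight path joins distinct anchors. By Proposition~\ref{p:disk} and Lemma~\ref{l:inner}, some $D\in\mathcal D$ has a preimage component $A$ with $b\ge2$ boundary curves. Let $n\geq b$ be the degree of $F\colon A\to D$.

The critical points in $A$ are free, and their total multiplicity is $n+b-2\ge n$. One point contributes at most $n-1$, so there are at least two. By hypothesis they are simple and are the only free critical points of $F$. Hence $n=b=2$, and neither edge at the vertex $A$ is ramified.

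Suppose $T'$ has a ramified edge. Extend it in both directions by Lemma~\ref{l:extend}. This gives a straight path of ramified edges with a critical point in each end vertex. Neither end is $A$, so both are anchors, a contradiction. Thus every arrow has label $1$, and any directed cycle gives a Levy cycle in $\Gamma$.
\end{proof}

\section{Proof of Main Theorem \ref{m2}}

Assume (ii). If some $m_i=d$, the map is a topological polynomial and (i) is the Berstein--Levy theorem \cite{BFH}. Otherwise the free critical points have total multiplicity at most $2$, and Main Theorem~\ref{m1} applies.

Now assume (ii) fails, so that $d\ge3$ and all $m_i\le d-1$. By adding entries equal to $2$, we may suppose that $\sum(m_i-1)=2d-5$. We build a counterexample to (i) by combining two known operations. The first is the blowing up of arcs, due to Pilgrim and Tan \cite{PT} and applied to plane graphs in \cite{CGNPP,HP}. The second is the insertion of a pole on a critical cycle, as in the singular perturbations of McMullen \cite{McM} and of Garijo and Godillon \cite{GG}.

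\subsection{The construction}

\emph{Step 1.} There is a plane multigraph $G$, without loops, with $d-2$ edges and with vertices $c_1,\dots,c_k,a$ of valences $m_1-1,\dots,m_k-1,1$.

To see this, note that no prescribed valence exceeds half of the sum of all of them. Place the vertices on a circle. Repeatedly draw a chord from a vertex of largest unused valence to the next vertex with positive unused valence. The inequality persists for the unused valences, and the chords can be drawn without crossings.

\emph{Step 2.} Thicken the edges $e$ of $G$ to thin lunes $N_e$ which meet only at vertices, and choose a thinner lune $L_e\subset N_e$ around each $e$. Let $h$ be the identity outside $\bigcup N_e$. Let it stretch the two parts of $N_e\setminus L_e$ over the two halves of $N_e$, take each side of $L_e$ onto $e$, and map the interior of $L_e$ homeomorphically onto $\Sigma\setminus e$. Then $h$ is a branched covering of degree $d-1$. Its critical points are the fixed points $c_1,\dots,c_k,a$, with local degrees $m_1,\dots,m_k,2$.

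\emph{Step 3.} Let $e_0$ be the edge at $a$. Take a small closed disk $B$ about $a$, disjoint from the $c_i$ and from the $N_e$ with $e\ne e_0$. In its interior take a closed disk $D_b$ about a point $b$, disjoint from $N_{e_0}$. Also take a closed disk $D_a$ about $a$ which $h$ maps onto a disk as a double branched cover, so small that $D_a$ and $h(D_a)$ lie in $\operatorname{int}B\setminus D_b$.

Choose a homeomorphism $\psi$ supported in $B$ which sends $(h(D_a),a)$ to $(D_b,b)$ and $(D_b,b)$ to $(D_a,a)$. Then $H=\psi\circ h$ maps $D_a$ onto $D_b$ with degree $2$, and $D_b$ onto $D_a$ with degree $1$.

\emph{Step 4.} Pick $v\in\operatorname{int}D_a\setminus\{a\}$ and put $u=H(v)$. Cut $D_b$ into an inner disk $\Delta$, with $b$ and $u$ in its interior, and an annulus $A$. Define $F=H$ outside $\operatorname{int}D_b$. Extend $F$ over $A$ as a double branched cover of $D_a$ with critical values $a$ and $v$. Extend it over $\Delta$ as a homeomorphism onto $\Sigma\setminus\operatorname{int}D_a$, with $F(b)=c_1$ and $F(u)=b$.

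The map $F$ has degree $d$ and has the required fixed critical points. Its free critical points are $a$ and the two in $A$, and all three are simple. Since
\[
a\mapsto b\mapsto c_1\qquad\text{and}\qquad v\mapsto u\mapsto b,
\]
we have $P_F=\{c_1,\dots,c_k,a,v,b,u\}$. This set has at least five points, so the orbifold is hyperbolic.

\subsection{The obstruction}

Let $\alpha=\partial D_a$ and $\beta=\partial D_b$. These curves are essential and not homotopic. The two boundary curves of $A$ are homotopic to $\beta$ and map to $\alpha$ with degree $1$. The curve $\alpha$ maps to $\beta$ with degree $2$. Every other component of $F^{-1}(\alpha\cup\beta)$ bounds a disk containing no point of $P_F$, except possibly $u$. Hence $\{\alpha,\beta\}$ is stable, with matrix
\[
\begin{pmatrix}0&1/2\\ 2&0\end{pmatrix}
\]
and spectral radius $1$. Every directed cycle uses the arrow with label $2$. So this Thurston obstruction contains no Levy cycle, and (i) fails.

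For the last assertion of Main Theorem~\ref{m2}, take the graph in which $c_1$ is joined to $a$ by one edge and, if $d>3$, to $c_2$ by $d-3$ edges. The next proposition completes the proof.

\begin{prop}
If $G$ is connected, then $F$ has no Levy cycle.
\end{prop}

\begin{proof}
We count intersections, as in \cite{PT,ST}. Suppose $\Lambda$ is a Levy cycle. Let $\eta$ be a curve in $\Sigma\setminus P_F$, or an arc meeting $P_F$ exactly in its ends. Write $I(\eta)$ for the sum of its geometric intersection numbers with the curves of $\Lambda$. A degree one lift of $\ell\in\Lambda$ meets $F^{-1}(\eta)$ exactly as often as $\ell$ meets $\eta$. Hence $\sum_j I(\eta_j)\le I(\eta)$ for distinct lifts $\eta_j$ of $\eta$.

This gives $2I(\beta)\le I(\alpha)\le I(\beta)$. For $e\neq e_0$ the two sides of $L_e$ are lifts of $e$ isotopic to $e$, so $2I(e)\le I(e)$. All these numbers therefore vanish. So each curve of $\Lambda$ can be made disjoint from $\alpha$, from $\beta$, and from the connected graph obtained by deleting $a$ and $e_0$ from $G$. The complementary regions are the interiors of $D_a$ and $D_b$, some unmarked disks, and an unmarked pair of pants. Thus each curve of $\Lambda$ is homotopic to $\alpha$, $\beta$ or $\partial B$.

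If $\alpha$ or $\beta$ occurs, stability forces $\Lambda\subset\{\alpha,\beta\}$, which we have excluded. So $\Lambda=\{\partial B\}$. Now $F^{-1}(\partial B)$ consists of one curve inside $D_b$ and the boundaries of the components of $h^{-1}(B)$, which are disks not containing $c_1$. The only one of these curves which separates $a$ from $c_1$ bounds the component containing $a$, and it has degree $2$. This is a contradiction.
\end{proof}

\section{Matings and the proof of Main Theorem \ref{m3}}

\subsection{Background on matings}

Fix $f,g\in\mathcal P_d$. Compactify each dynamical plane by a circle of angles, and glue angle $\theta$ for $f$ to angle $-\theta$ for $g$. The two polynomials define a Thurston map $F$ of the resulting sphere $\Sigma$, the \emph{formal mating}. The common circle is the \emph{equator}.

By the \emph{ray} $R(\theta)$ we mean the closure of $R_f(\theta)\cup R_g(-\theta)$, where $R_f$ and $R_g$ denote external rays. It is an arc between the two Julia sets, and $F$ maps it homeomorphically onto $R(d\theta)$. The \emph{topological mating} is the map induced on the quotient of $\Sigma$ by the equivalence relation generated by the rays. A \emph{ray loop} is a Jordan curve which is a finite union of rays with rational angles.

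A Levy cycle is \emph{removable} if its curves bound disjoint disks $D_i$ which are permuted homeomorphically by $F$, up to isotopy, and all components of all the sets $F^{-n}(D_i)$ are disks. We quote the following results; see also the summary in \cite[\S2]{Sh2}.

\begin{thm}[Rees, Shishikura, Tan \cite{Tan92,ST,Shi}]\label{t:RST}\mbox{}
\begin{enumerate}
\item[(a)] A Levy cycle of $F$ determines a periodic cycle of finite connected unions of rays $X_i$. Either these contain loops, or they are trees and the Levy cycle is isotopic to the boundary of a thin neighbourhood of $\bigcup X_i$.
\item[(b)] An irreducible obstruction $\Gamma$ is a removable Levy cycle if $\Sigma\setminus\Gamma$ has a disk component all of whose iterated preimages are unions of disks.
\item[(c)] If every irreducible obstruction of $F$ is a removable Levy cycle, and the degenerate mating obtained by collapsing them has hyperbolic orbifold, then $f$ and $g$ are mateable.
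\end{enumerate}
\end{thm}

The orbifold in (c) is hyperbolic in our setting. Indeed, a Thurston map with two fixed critical points and parabolic orbifold is equivalent to $z^d$, whereas $c_f$ and $c_g$ have local degree $d-1$.

We also need some facts about $f$, which apply equally to $g$. A point of the Julia set is periodic or preperiodic exactly when a rational ray lands there, and then only finitely many rays land there, all rational. If one of them is periodic, all are periodic with the same period \cite[\S18]{Mil}.

The polynomial $f$ has one finite critical point $a_f$ besides $c_f$, and it is simple. Put $v_f=f(a_f)$, and let $c_f'$ be the preimage of $c_f$ other than $c_f$. The boundary $\partial U_f$ is a Jordan curve, and $f|_{\overline{U}_f}$ is conjugate to $z^{d-1}$ on the closed unit disk. \emph{At most two external rays land at any point of $\partial U_f$}, and a point with two rays is eventually periodic or eventually critical \cite{Roe}. In either case its two rays are rational.

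The set $\Theta_f$ is compact, and the landing map $\Theta_f\to\partial U_f$ is a continuous surjection which weakly preserves cyclic order. Hence the points with two rays correspond to the \emph{gaps} of $\Theta_f$, that is, to its complementary intervals. Gaps exist, because $\partial U_f$ is not the whole Julia set.

\begin{prop}\label{p:loop}
The polynomials $f$ and $g$ are mateable if and only if there is no ray loop.
\end{prop}

\begin{proof}
The equivalence class of a ray loop consists of rational rays, so other classes occur on both sides of the loop. No other class meets both sides. If the quotient were a sphere, the class of the loop would thus be a cut point of it, which is absurd.

Conversely, suppose there is no ray loop, and let $\Gamma$ be an irreducible obstruction. Only $a_f$ and $a_g$ can be free critical points of $F$, so by Main Theorem~\ref{m1} the multicurve $\Gamma$ contains a Levy cycle. The sets $X_i$ of Theorem~\ref{t:RST}(a) are trees, and so are the components of all their iterated preimages. Hence a curve of the Levy cycle bounds a disk whose iterated preimages are unions of disks. This property passes to any smaller disk, in particular to a disk component of $\Sigma\setminus\Gamma$. Parts (b) and (c) of Theorem~\ref{t:RST} finish the proof.
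\end{proof}

\subsection{Rays joining the two basins}

A ray loop may be long and need not touch either basin. We control it through the compact, forward invariant set
\[
\Theta=\Theta_f\cap(-\Theta_g).
\]
For $\theta\in\Theta$, let $\sigma_\theta$ be the arc from $c_f$ to $c_g$ made of an internal ray of $U_f$, the ray $R(\theta)$, and an internal ray of $U_g$.

\begin{lem}\label{l:nonempty}
The set $\Theta$ is non-empty, and each of its elements has at least $d-2$ preimages in $\Theta$.
\end{lem}

\begin{proof}
Of the $d$ preimages of $\theta\in\Theta$, at least $d-1$ lie in $\Theta_f$ and at least $d-1$ lie in $-\Theta_g$. This proves the second claim.

For the first, fix an irrational angle $t$. Join the landing point of $R_f(t)$ to a point of $\partial U_f$ by a smooth path in $\C\setminus P_f$. If $d^ns=t$, lift this path by $f^n$, starting at the landing point of $R_f(s)$. Call $s$ \emph{$f$-good} if the lift ends on $\partial U_f$. Then $t$ is $f$-good, and $d-1$ of the $d$ preimages of an $f$-good angle are $f$-good. Define $g$-good angles in the same way, using $R_g(-s)$.

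Since $2(d-1)>d$, there is a backward orbit $(t_n)$ of $t$ consisting of angles which are good for both maps. The diameters of the lifts tend to zero as $n\to\infty$, by expansion of the orbifold metric \cite[\S19]{Mil}. Landing points depend continuously on the angle, so every accumulation point of $(t_n)$ lies in $\Theta$.
\end{proof}

\begin{lem}\label{l:sep}
If there is a ray loop, then there is a ray loop $\ell$ separating $c_f$ from $c_f'$.
\end{lem}

\begin{proof}
The union $Y$ of a ray loop and its forward images is a finite graph with $F(Y)\subset Y$. Let $O$ be the component of $\Sigma\setminus Y$ containing $c_f$. Both $O$ and its complement contain intervals of the equator.

If $F^{-1}(O)$ were connected, it would lie in $O$, since it contains $c_f$ and misses $Y$. Then $\Sigma\setminus O$ would be forward invariant. This is impossible, because the images of any interval cover the equator. So $F^{-1}(O)$ is disconnected. Each of its components contains a preimage of $c_f$, and therefore the finite graph $F^{-1}(Y)$ separates $c_f$ from $c_f'$. Some cycle in this graph then separates them.
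\end{proof}

In the rest of the argument we assume that a ray loop exists. We fix $\ell$ as in Lemma~\ref{l:sep} and put $Z=F(\ell)$. This is a finite connected union of rational rays.

\begin{lem}\label{l:lift}
Let $\theta\in\Theta$ with $R(\theta)\cap Z=\emptyset$, and let $z$ be the end of $R(\theta)$ on $\partial U_f$. Then each of the $d-1$ preimages of $z$ on $\partial U_f$ is an end of a ray $R(\theta')$ with $\theta'\in\Theta$ and $d\theta'=\theta$.
\end{lem}

\begin{proof}
Write $F^{-1}(\sigma_\theta)$ as a union of $d$ lifts of $\sigma_\theta$ which meet only at critical points. One lift starts at $c_f'$ and the others at $c_f$. One ends at $c_g'$ and the others at $c_g$. As $d\ge3$, some lift joins $c_f$ to $c_g$.

The arc $\sigma_\theta$ misses $Z$, so its preimage misses $\ell$ and cannot connect $c_f$ to $c_f'$. The lift starting at $c_f'$ must therefore end at $c_g'$. So the other $d-1$ lifts all join $c_f$ to $c_g$, and they are arcs $\sigma_{\theta'}$ as required.
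\end{proof}

\subsection{The case of infinitely many connecting rays}

\begin{prop}\label{p:inf}
If there is a ray loop and $\Theta$ is infinite, then $\Theta_f=-\Theta_g$.
\end{prop}

\begin{proof}
Only finitely many rays meet $Z$, and they are rational. Choose $\theta\in\Theta$ outside the finite set formed by their angles and all forward images of those angles. Then Lemma~\ref{l:lift} applies to $\theta$ and to all its iterated preimages in $\Theta$. So the landing points of $\Theta$ contain a full backward orbit of $f|_{\partial U_f}$, and are dense in $\partial U_f$.

Given $z\in\partial U_f$, approach it monotonically from each side by such landing points. The corresponding angles converge monotonically to the first and to the last angle landing at $z$. These two angles, which may coincide, are the only ones landing at $z$. Since $\Theta$ is closed, we get $\Theta=\Theta_f$. Exchanging $f$ and $g$ gives $\Theta=-\Theta_g$.
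\end{proof}

\subsection{The case of finitely many connecting rays}

The count of lengths below follows the familiar one for sectors between periodic rays; compare \cite{GM}.

\begin{prop}\label{p:fin}
If there is a ray loop and $\Theta$ is finite, then condition (ii) of Main Theorem~\ref{m3} holds.
\end{prop}

\begin{proof}
By Lemma~\ref{l:nonempty}, $d=3$ and tripling is a permutation of the non-empty set $\Theta$. No element has two preimages in $\Theta$, so by Lemma~\ref{l:lift} every $R(\theta)$ with $\theta\in\Theta$ meets $Z$. Therefore
\[
X=\bigcup_{n\ge0}F^n\Bigl(Z\cup\bigcup_{\theta\in\Theta}R(\theta)\Bigr)
\]
is a finite connected graph whose edges are rays. It contains a periodic ray, so all its rays are periodic with the same period $q$. Its vertices are periodic points of the Julia sets, so they are not critical. Thus $F$ acts on $X$ as a graph automorphism preserving the cyclic order of the edges at each vertex.

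\emph{Suppose $q=1$.} Then $X\subset R(0)\cup R(1/2)$. If $X$ is a loop, its two vertices lie on $\partial U_f$ and $\partial U_g$, and (ii) holds.

Otherwise $X$ is a tree. Its preimage contains the loop $\ell$, so $X$ contains two critical values, which must be $v_f$ and $v_g$. Note that $v_f$ has only two distinct preimages. So if $v_f\in\partial U_f$, then both preimages, including $a_f$, lie on $\partial U_f$. The same holds for $g$.

If $X$ is a single ray $R(\theta)$, it follows that all three preimages of $\theta$ lie in $\Theta$, a contradiction. If $X$ has two edges, their common vertex is the only vertex in its hemisphere, say that of $f$. This vertex equals $v_f$ and lies on $\partial U_f$. Then four rays land at $a_f\in\partial U_f$, again a contradiction.

\emph{Suppose $q\ge2$.} Consider the connected plane graph $\mathcal G=X\cup\bigcup_{\theta\in\Theta}\sigma_\theta$, on which $F$ also acts as an automorphism. It preserves cyclic order at the vertices of $X$, where it is a local homeomorphism.

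It preserves cyclic order at $c_f$ as well. Indeed, the edges at $c_f$ end in corners of the face of $X$ containing $c_f$, and their order around $c_f$ is the order of these corners along the boundary walk of that face. The map $F$ permutes these corners and takes boundary walks of $X$ to boundary walks. So it acts on this walk by a cyclic shift. The same applies at $c_g$.

By coning over the faces, we can therefore realise the automorphism of $\mathcal G$ by an orientation-preserving homeomorphism $\rho$ of $\Sigma$ of order $q$. Such a map is conjugate to a rotation, here with poles $c_f$ and $c_g$. So the faces of $\mathcal G$ and the vertices of $X$ fall into $\rho$-cycles of length exactly $q$. At least $q$ edges meet at each pole, so Euler's formula shows that $\mathcal G$ has at least $2q-1>q$ faces. Hence there are at least two cycles of faces.

Every face $V$ has a ray on its boundary, and so meets the equator in a non-empty finite union of intervals. Let $|V|\in(0,1)$ be their total length. The intervals begin at the angles $\theta$ for which $V$ is on the positive side of the edge $R(\theta)$, and end at those for which it is on the negative side. The corresponding angles for $\rho(V)$ are obtained by tripling. Thus $\rho(V)$ contains as many intervals as $V$, and
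\[
s(V)=3|V|-|\rho(V)|
\]
is an integer. It exceeds $-1$, so it is non-negative. The sum of $s$ over a cycle of faces is twice the total length of that cycle, so it is positive. The sum over all faces is $2$.

It follows that there are exactly two cycles, and that in each of them $s=1$ on one face and $s=0$ on the others. If $s(V)=1$, then $x=|\rho(V)|$ satisfies $3^qx-1=x$, so $x=1/(3^q-1)$. All endpoints of intervals are multiples of $1/(3^q-1)$. Hence $\rho(V)$ contains just one interval, and so does every face in its cycle.

There are thus $2q$ intervals in all, so $X$ has $2q$ edges. Being connected, it has at most $2q+1$ vertices. The vertices form orbits of length $q\geq2$, with at least one orbit on $\partial U_f$ and one on $\partial U_g$. So they consist of exactly these two orbits. Each has valence at most $2$, and a connected graph with this property, $2q$ vertices and $2q$ edges is a Jordan curve.
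\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Main Theorem \ref{m3}]
If $f$ and $g$ are not mateable, there is a ray loop by Proposition~\ref{p:loop}. Propositions~\ref{p:inf} and~\ref{p:fin} then give (i) or (ii).

Conversely, (ii) describes a ray loop. If (i) holds, the two rays bounding a gap of $\Theta$ are rational and land together both on $\partial U_f$ and on $\partial U_g$, so they form a ray loop. In either case Proposition~\ref{p:loop} applies.
\end{proof}

Finally we specialise to $d=3$. Apart from $z^3$, the postcritically finite maps in the space $\mathcal S_1$ studied in \cite{Sh2} all belong to $\mathcal P_3$. For $f\in\mathcal P_3$, exactly one of two things happens \cite{CP1,Sh2}. Either $\partial U_f$ contains a unique periodic orbit with two rays at each point, called the \emph{$\alpha$-periodic cycle}, or $a_f\in\partial U_f$ and there is no such orbit. Let $\mathcal A_f$ be the finite set of angles landing on the $\alpha$-periodic cycle in the first case, and at $a_f$ in the second.

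\begin{cor}\label{c:alpha}
Two polynomials $f,g\in\mathcal P_3$ fail to be mateable if and only if $\mathcal A_f=-\mathcal A_g$.
\end{cor}

\begin{proof}
The set $\mathcal A_f$ consists of the endpoints of those gaps of $\Theta_f$ whose endpoints are periodic or have the same image under tripling. So condition (i) of Main Theorem~\ref{m3} implies $\mathcal A_f=-\mathcal A_g$. Under condition (ii), the two orbits are the $\alpha$-periodic cycles and the $2q$ rays are all the rays landing on them, so the equality holds again.

Conversely, if $\mathcal A_f=-\mathcal A_g$, the rays $R(\theta)$ with $\theta\in\mathcal A_f$ form a finite graph in which every vertex has valence $2$. This graph contains a ray loop.
\end{proof}

The ``if'' direction is the sufficiency of $\alpha$-symmetry, due to Sharland. The ``only if'' direction is the necessity conjectured in \cite{Sh2}.

\appendix

\section{An obstruction with two multiple free critical points}

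Proposition~\ref{p:disk} allows the two free critical points to have any multiplicity. Main Theorem~\ref{m1} does not, as the following quartic map shows.

\begin{ex}
Take disjoint closed disks $D_1,D_2$ and a point $c_1$ outside both. Mark interior points $v_1,v_2\in D_1$ and $c_2,p\in D_2$. Choose a closed annulus $A$ whose complementary open disks are $B_1\supset D_1\cup\{c_1\}$ and $B_2\supset D_2$.

Let $F\colon A\to D_1$ be the degree $4$ branched covering with monodromy $(1\,2\,3)$ about $v_1$ and $(2\,3\,4)$ about $v_2$. The product of these is a double transposition, so the cover is indeed an annulus, and each boundary curve has degree $2$. Extend $F$ over each $B_i$ as a double cover of $\Sigma\setminus D_1$ with fixed critical point $c_i$. We may arrange that $D_1$ is one of the two preimages of $D_2$ in $B_1$, that $D_2$ is its own preimage in $B_2$, and that $v_1\mapsto c_2$ and $v_2\mapsto p\mapsto p$.

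Then $F$ is a Thurston map with $P_F=\{c_1,c_2,p,v_1,v_2\}$. It has exactly two free critical points, each of local degree $3$. The multicurve $\{\partial D_1,\partial D_2\}$ is stable and irreducible, with matrix
\[
\begin{pmatrix}0&1\\1&1/2\end{pmatrix}
\]
and spectral radius $(1+\sqrt{17})/4>1$. Its only arrow with label $1$ is $\partial D_1\to\partial D_2$, so it contains no Levy cycle.
\end{ex}

\end{document}
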